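\documentclass[11pt]{article}
\usepackage[margin=1in,a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{definition}{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\PPAD}{\mathsf{PPAD}}
\newcommand{\CLS}{\mathsf{CLS}}
\newcommand{\EOL}{\textup{\textsc{End-of-Line}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\steer}{steer}
\DeclareMathOperator{\dec}{dec}
\DeclareMathOperator{\ok}{ok}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\begin{center}
{\huge The Complexity of Two-Team Polymatrix Games\\[1mm] at Constant Accuracy}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

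\begin{quote}\small
\textbf{Abstract.}
In a two-team zero-sum polymatrix game, teammates play coordination games and opponents play zero-sum games. Hollender, Maystre and Nagarajan proved that finding an $\eps$-Nash equilibrium is $\CLS$-hard for exponentially small $\eps$. Later work proved $\PPAD$-hardness for inverse polynomial $\eps$ and left constant $\eps$ open. We give two lower bounds for constant $\eps$. First, we reduce \EOL{} instances of size $n$ to games with two players per team and $N=2^{O(\sqrt n\log n)}$ actions. Under the exponential time hypothesis for $\PPAD$, these games therefore require time $N^{\log N/(\log\log N)^{O(1)}}$, which nearly matches the known $N^{O(\log N)}$ algorithm. Second, using the recently announced PCP theorem for $\PPAD$, we show that the many-player problem is $\PPAD$-complete. This holds even if each player has two actions and at most three neighbors, at most one of them a teammate. The first result does not use that theorem.
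\end{quote}

\section{Introduction}

A polymatrix game places players on the vertices of a graph and a two-player game on each edge. If all edges are zero-sum, an equilibrium can be found by linear programming. Cai and Daskalakis~\cite{CD11} considered players grouped into teams, with coordination games inside teams and zero-sum games across them. They proved $\PPAD$-hardness for three teams and left the case of two teams open.

\paragraph{Independent Adversaries:}
Hollender, Maystre and Nagarajan~\cite{HMN} showed that the two-team problem is $\CLS$-hard when $\eps$ is exponentially small. Their games have \emph{independent adversaries}, meaning that one team has no internal edges. For such games they also proved membership in $\CLS$ and gave an algorithm polynomial in the input size and $1/\eps$. Hardness for larger $\eps$ must therefore use edges inside both teams.

\paragraph{Interacting Adversaries and Minmax Optimization:}
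Bernasconi and Castiglioni~\cite{BC26} proved that finding stationary points of minmax problems over a box is $\PPAD$-hard. Building on this, Bernasconi, Castiglioni, Celli and Hollender~\cite{BCCH}, and independently Anagnostides, Panageas, Sandholm and Yan~\cite{APSY}, proved $\PPAD$-hardness for two-team polymatrix games. Both papers cover two players per team, and~\cite{BCCH} also covers two-action games of degree three. These results need $\eps$ to be inverse polynomial, so they do not exclude a polynomial-time approximation scheme (PTAS).

\paragraph{Constant Accuracy:}
Without the team structure, constant $\eps$ is well understood. Polymatrix games remain $\PPAD$-hard~\cite{Rub18,DFHM}. Games with a constant number of players and $N$ actions can be solved in time $N^{O(\log N)}$~\cite{LMM}, and Rubinstein~\cite{Rub16} showed that this is nearly optimal under the exponential time hypothesis (ETH) for $\PPAD$. The authors of~\cite{APSY} pose constant accuracy as an open problem for team games, and ask in particular for an extension of Rubinstein's bound. We address the following question.
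\begin{center}
\emph{Does having only two teams make equilibria easier to find at constant accuracy?}
\end{center}

\subsection{Our Contributions}

The answer is negative, both for few players and for many.

\begin{theorem}[Informal]\label{thm:one}
Assume ETH for $\PPAD$. For some constant $\eps>0$, finding an $\eps$-Nash equilibrium of a two-team zero-sum polymatrix game with two players per team and $N$ actions per player requires time $N^{\log N/(\log\log N)^{O(1)}}$.
\end{theorem}

This answers the question of~\cite{APSY}. The exponent is optimal up to the $\log\log N$ factors. The team size is also optimal, because a single adversary is a special case of independent adversaries.

\begin{theorem}[Informal]\label{thm:two}
Given the PCP theorem for $\PPAD$, there is a constant $\eps>0$ for which finding an $\eps$-Nash equilibrium of a two-team zero-sum polymatrix game is $\PPAD$-complete. This holds even if every player has two actions and at most three neighbors, at most one of them a teammate, and even if only the average regret has to be at most $\eps$.
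\end{theorem}

Thus the algorithm of~\cite{HMN} has no analogue, not even a PTAS, once adversaries may interact in disjoint pairs, unless all of $\PPAD$ is solvable in polynomial time.

\paragraph{What the results rely on.}
Both theorems come from unconditional reductions, proved below. The PCP theorem for $\PPAD$ was conjectured in~\cite{BPR}, and a proof appears in a recent preprint~\cite{OAI} that we have not verified. Only Theorem~\ref{thm:two} uses it. For average regret the dependence is unavoidable, since that hardness statement implies the PCP theorem in the form we use.

\paragraph{Techniques.}
The reductions of~\cite{BC26,BCCH,APSY} attach copies of a hard ``inner'' problem to every gate of a hard ``outer'' circuit. We first show that their gadget works with dimension-free constants if the inner problem is hard on average over its coordinates. The gadget then lets us steer one real variable by an arbitrary signal. This leads to Theorem~\ref{thm:two}.

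Theorem~\ref{thm:one} meets a further obstacle. Steering $n$ variables takes $n^2$ variables in total. Packing $D$ variables into a few players costs about $2^{\sqrt D}$ actions, so the game would have size $2^n$ and give no lower bound. Our main new ingredient is a hard Brouwer function for which only \emph{six} real variables need steering. All its other coordinates can follow the gradient of a potential. We compute this function by a constant number of row and column operations on arrays of side $O(\sqrt n)$, and we show that four players can simulate any such computation.

\subsection{Other Related Work}

\paragraph{Team and coordination games.}
General team games with a single adversary are $\CLS$-complete and admit a fully polynomial approximation scheme~\cite{AKP}. Polymatrix coordination games, which have no adversary, were recently shown to be $\CLS$-complete as well~\cite{APY}.

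\paragraph{Ideas we borrow.}
Our Brouwer function is a variant of the construction of Hirsch, Papadimitriou and Vavasis~\cite{HPV}. Combining it with error-correcting codes and a local version of \EOL{} is due to Rubinstein~\cite{Rub16}. Computing on Reed--Solomon encoded rows and columns follows Spielman~\cite{Spi} and the degree reduction of~\cite{BGW}. Our copy gadget extends the one in~\cite{HMN}; its use to propagate derivatives is in the spirit of~\cite{FGHS,BCCH}. The side game that enforces uniform play comes from~\cite{Alt,BPR}.

\section{Preliminaries}

A \emph{constant} is a number that does not depend on the instance being reduced.

\subsection{Polymatrix games}

Each edge $\{i,j\}$ of the graph carries payoff matrices $A^{i,j}$ and $A^{j,i}$ with entries in $[-1,1]$. Under a mixed profile $x$, player $i$ receives $\sum_j x_i^\top A^{i,j}x_j$. All our graphs have degree at most three, so total payoffs are bounded too. The \emph{regret} of a player is the most she can gain by deviating. In an \emph{$\eps$-Nash equilibrium} every regret is at most $\eps$.

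\begin{definition}
A polymatrix game is \emph{two-team zero-sum} if its players are split into two teams, with $A^{i,j}=(A^{j,i})^\top$ for teammates and $A^{i,j}=-(A^{j,i})^\top$ for opponents.
\end{definition}

We specify such a game by a function $U$ of the actions that is a sum of two-player terms. One team minimizes $U$ and the other maximizes it. Each term is an edge, on which a maximizer receives the term and a minimizer receives its negative. One-player terms are merged into an incident edge. If the terms are bounded by a constant, scaling them into $[-1,1]$ changes regrets by a constant factor.

\subsection{KKT Points of Minmax Problems}

An \emph{objective} is a $C^1$ function $f$ on a box with constant bounds, each of whose coordinates is a min-variable or a max-variable. The \emph{gap} of a min-variable $z_i$ at $z$ is $\max_{z_i'}\partial_if(z)(z_i-z_i')$, where $z_i'$ ranges over the interval of $z_i$. For a max-variable it is $\max_{z_i'}\partial_if(z)(z_i'-z_i)$. Gaps are nonnegative, and their sum $\gap_f(z)$ vanishes exactly at KKT points.

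An objective $f'$ \emph{simulates} $f$ if, for every constant $\eps>0$, we can fix the constants in $f'$ and a constant $\eps'>0$ so that any point with $\gap_{f'}\le\eps'$ efficiently yields a point with $\gap_f\le\eps$. Simulations compose.

On $\R^D$ we use the \emph{normalized} inner product $\ip ab=\frac1D\sum_ia_ib_i$. For a tuple of constantly many vectors we add the inner products. The norm $\|\cdot\|$, gradients and transposes all refer to this inner product. Boxes then have constant diameter, so changing a gradient by $\eta$ in norm changes the gap by $O(\eta)$.

\begin{definition}
A $C^1$ function $f$ on the whole space is \emph{tame} if, on each box with constant bounds, $|f|$ and $\|\nabla f\|_\infty$ are $O(1)$ and $\nabla f$ is $O(1)$-Lipschitz in $\|\cdot\|$. A vector-valued map $g$ is tame if $(z,p)\mapsto\ip p{g(z)}$ is tame.
\end{definition}

For a tame map, both $g(z)$ and $Dg(z)^\top p$ have bounded entries and are Lipschitz on such boxes. By the chain rule, a composition of constantly many tame maps is tame.

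\subsection{Hard problems}

An \EOL{} instance of size $n$ consists of Boolean circuits $S,P$ of fan-in two, with $n$ gates and inputs in total. There is an edge $x\to y$ if $x\ne y$, $S(x)=y$ and $P(y)=x$. A \emph{source} has an outgoing edge but no incoming edge, and a \emph{sink} has the reverse. The vertex $0$ is a source, and the task is to find a sink or another source. This problem is $\PPAD$-complete. \emph{ETH for $\PPAD$}~\cite{BPR} asserts that it requires time $2^{n/(\log n)^{O(1)}}$.

The next statement is given for generalized circuits in~\cite{OAI}. The translation to games is from~\cite{BPR}.

\begin{theorem}[PCP theorem for $\PPAD$]\label{thm:pcp}
There are constants $\eps_0,\delta_0>0$ for which the following is $\PPAD$-hard: given a two-action polymatrix game of degree at most three, find a profile in which all but a $\delta_0$ fraction of the players have regret at most $\eps_0$.
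\end{theorem}

\section{Two Gadgets with Dimension-Free Constants}

\subsection{The steering gadget}

Fix constants $L\ge1$ and $\rho\in(0,1]$. Let $\mathcal Z$ be a box of diameter at most $L$, and let $F$ be a $C^1$ vector field with $\|F\|\le L$ and $\|DF\|\le L$ on $\mathcal Z$. Put
\[
\res_F(z)=\max_{z'\in\mathcal Z}\ip{F(z)}{z-z'},\qquad \beta=\frac{\rho^2}{288L^2}.
\]
In our applications it is hard to find $z$ with $\res_F(z)\le\rho$.

Let $w\in[0,1]$ be a min-variable, let $M$ be a positive integer, and let $K=M^2$. The gadget has private min-variables $s\in[0,1]$ and $x_1,\dots,x_K\in\mathcal Z$, and private max-variables $y_1,\dots,y_K\in\mathcal Z$. It is the function
\[
\steer(w)=\beta w+\frac1K\sum_{i=1}^K\Big(s\ip{F(x_i)}{x_i-y_i}+\alpha_i\|x_i-y_i\|^2\Big),\qquad \alpha_i=\frac iM-Mw .
\]
The sum is a rescaled form of the gadget of~\cite{BC26,BCCH}. The next lemma says that $w$ behaves as if its partial derivative were a signal $\varphi$, although $\varphi$ enters the objective with an arbitrarily small weight.

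\begin{lemma}\label{lem:steer}
For all $\mu,\tau>0$ there are $M$ and $\eps>0$, depending only on $L,\rho,\mu,\tau$, with the following property. Let $f=\steer(w)+\mu s\varphi+f_0$, where the functions $\varphi$ and $f_0$ do not involve the private variables. Consider a point at which
\[
|\varphi|\le L,\qquad |\partial_w(\mu s\varphi+f_0)|\le\beta/2,
\]
and the gaps of $w$ and the private variables sum to at most $\eps$. Then either $\res_F(x_i)\le\rho$ for some $i$, or $\varphi\cdot(w-w')\le\tau$ for all $w'\in[0,1]$.
\end{lemma}

\begin{proof}
We take $M$ large and then $\eps$ small; in particular $K\eps\le\rho/4$. Assume $\res_F(x_i)>\rho$ for all $i$. Let $d_i=y_i-x_i$ and $R=\frac1M\sum_i\|d_i\|^2$, so that
\begin{equation}\label{eq:w}
|\partial_wf-(\beta-R)|\le\beta/2 .
\end{equation}
Write the total gap of $(x_i,y_i)$ as $\eps_i/K$, so $\sum_i\eps_i\le K\eps$. We have
\[
K\nabla_{x_i}f=sF(x_i)-sDF(x_i)^\top d_i-2\alpha_id_i,\qquad
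K\nabla_{y_i}f=-sF(x_i)+2\alpha_id_i .
\]

\emph{Upper bound on $R$.} Use the deviation $x_i'=y_i$ if $\alpha_i>0$, and $y_i'=x_i$ if $\alpha_i<0$. In both cases
\[
2|\alpha_i|\|d_i\|^2\le\eps_i+2L^2s\|d_i\|\le\eps_i+|\alpha_i|\|d_i\|^2+L^4s^2/|\alpha_i| .
\]
Hence $\|d_i\|^2\le\eps_i/|\alpha_i|+L^4s^2/\alpha_i^2$. Let $\bar s=\max(s,1/M)$. The $\alpha_i$ are spaced $1/M$ apart. So at most $3\bar sM$ indices have $|\alpha_i|<\bar s$, and for those we use $\|d_i\|\le L$. Over the other indices, $\frac1M\sum\alpha_i^{-2}\le4/\bar s$. Therefore
\begin{equation}\label{eq:R}
R\le7L^4\bar s+K\eps\le 8L^4 .
\end{equation}
By Cauchy--Schwarz, for large $M$,
\begin{equation}\label{eq:s}
|\partial_sf-\mu\varphi|\le L\sqrt{R/M}\le\mu\tau/2 .
\end{equation}

\emph{Lower bound on $R$ when $s\ge1/2$.} Let $y_i$ deviate to the point $z'$ attaining $\res_F(x_i)$. This gives
\[
\eps_i\ge s\ip{F(x_i)}{x_i-z'}+s\ip{F(x_i)}{d_i}+2\alpha_i\ip{d_i}{z'-y_i}\ge\rho/2-L(1+2|\alpha_i|)\|d_i\| .
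\]
At least $M$ indices have $|\alpha_i|\le1$, and each of them has $\|d_i\|\ge\rho/(12L)$. Hence $R\ge2\beta$.

\emph{Conclusion.} If $|\varphi|\le\tau$ there is nothing to prove. If $\varphi>\tau$, then \eqref{eq:s} gives $s\le2\eps/(\mu\tau)$. So $R\le\beta/4$ by \eqref{eq:R}, and \eqref{eq:w} gives $\partial_wf\ge\beta/4$ and $w\le4\eps/\beta$. If $\varphi<-\tau$, then \eqref{eq:s} gives $s\ge1/2$. So $R\ge2\beta$, and \eqref{eq:w} gives $\partial_wf\le-\beta/2$ and $1-w\le2\eps/\beta$. In both cases $\varphi\cdot(w-w')\le4L\eps/\beta\le\tau$.
\end{proof}

\subsection{The copy gadget}

\begin{lemma}\label{lem:copy}
Let $k$ be a constant and let $\Phi,g_1,\dots,g_k$ be tame. Suppose the objective $f(z_0)$ is computed by setting $z_t=g_t(z_0,\dots,z_{t-1})$ for $t=1,\dots,k$ and returning $\Phi(z_0,\dots,z_k)$. Then $f$ is simulated by
\[
\mathcal L=\Phi(z_0,\dots,z_k)+\sum_{t=1}^k\ip{p_t}{g_t(z_0,\dots,z_{t-1})-z_t},
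\]
where $z_1,\dots,z_k$ are new min-variables and $p_1,\dots,p_k$ are new max-variables in suitable boxes.
\end{lemma}

\begin{proof}
Let $b_t=\nabla_{z_t}\big(\Phi+\sum_{r>t}\ip{p_r}{g_r}\big)$. In increasing order of $t$, choose the box of $z_t$ to contain all values of $g_t$ with margin $1$ in each coordinate. Then, in decreasing order, choose the box of $p_t$ to contain all values of $b_t$ with margin $1$. By tameness these boxes have constant bounds.

For $t\ge1$ we have $\nabla_{z_t}\mathcal L=b_t-p_t$ and $\nabla_{p_t}\mathcal L=g_t-z_t$. Suppose $\gap_{\mathcal L}\le\eps'$, and consider the feasible deviations $z_t'=g_t-\sign(b_t-p_t)$ and $p_t'=b_t+\sign(g_t-z_t)$. The cross terms cancel, leaving
\[
\eps'\ge\ip{b_t-p_t}{\sign(b_t-p_t)}+\ip{g_t-z_t}{\sign(g_t-z_t)} .
\]
All entries are bounded, so $\|b_t-p_t\|$ and $\|g_t-z_t\|$ are $O(\sqrt{\eps'})$.

For the given $z_0$, let $(z^*,p^*)$ solve the triangular system $z_t=g_t$, $p_t=b_t$ exactly. This solution lies in the boxes. Forward induction gives $\|z_t-z_t^*\|=O(\sqrt{\eps'})$, and backward induction gives $\|p_t-p_t^*\|=O(\sqrt{\eps'})$. By the chain rule, $b_0(z^*,p^*)=\nabla f(z_0)$. Since $\nabla_{z_0}\mathcal L=b_0(z,p)$, we get $\gap_f(z_0)=O(\sqrt{\eps'})$.
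\end{proof}

\section{Quasi-Polynomial Hardness with Two Players per Team}

\begin{theorem}[Precise formulation of Theorem~\ref{thm:one}]\label{thm:four}
There is a constant $\eps>0$ such that \EOL{} instances of size $n$ reduce, in time $2^{O(\sqrt n\log n)}$, to finding an $\eps$-Nash equilibrium of a two-team zero-sum polymatrix game with two players per team and $N=2^{O(\sqrt n\log n)}$ actions per player.
\end{theorem}

An algorithm running in time $N^{\log N/(\log\log N)^C}$ would thus solve \EOL{} in time $2^{O(n/(\log n)^{C-2})}$, and Theorem~\ref{thm:one} follows. Excluding a PTAS needs only the weaker assumption that \EOL{} has no $2^{O(\sqrt n\log n)}$-time algorithm.

The reduction has four stages. Stage I encodes the instance so that it can be accessed by row and column operations. Stage II builds the Brouwer function. Stage III turns it into a minmax objective, and Stage IV turns the objective into a game.

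\subsection{Stage I: from circuits to row and column operations}

We first subdivide each edge into steps that evaluate one gate at a time.

\begin{lemma}\label{lem:labels}
From an \EOL{} instance we can efficiently describe a set $W\subseteq\{0,1\}^m$ of \emph{labels}, with $m=O(n)$, and maps $v\mapsto v^+$ and $v\mapsto v^-$ on $\{0,1\}^m$, such that:
\begin{enumerate}
\item $W$ is defined by $O(m)$ constraints on $O(1)$ bits each, and each bit of $v^\pm$ depends on $O(1)$ bits of $v$.
\item For $v,v'\in W$, we have $v^+=v'$ if and only if $(v')^-=v$. Also $0,0^+\in W$ and $0^-\notin W$.
\item Call $v\in W\setminus\{0\}$ \emph{terminal} if $v^+\notin W$ or $v^-\notin W$. Every terminal label yields a solution.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a circuit with $J=O(n)$ nodes that computes, on input $x$, the strings $S(x)$ and $P(x)$ and two flags telling whether $x$ has an outgoing and an incoming edge. Let $\tr(x)$ list its node values in topological order. For each edge $x\to y$ and each $t\in\{0,\dots,2J\}$ there is a label $(t,A,B)$, with $t$ written as $1^t0^{2J-t}$:
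\begin{itemize}
\item if $t\le J$, then $A=\tr(x)$, and $B$ is the first $t$ bits of $\tr(y)$ followed by zeros;
\item if $t\ge J$, then $B=\tr(y)$, and $A$ is the first $2J-t$ bits of $\tr(x)$ followed by zeros.
\end{itemize}
The constraints say that the clock is well formed, that padding bits are zero, and that each gate present in a register is evaluated correctly. For $t\le J$ they also say that the outgoing flag of $A$ is set and that the input bits present in $B$ match $S(x)$ as recorded in $A$. For $t\ge J$ they say the same with the registers exchanged, using the incoming flag and $P(y)$. Comparing $t$ with a fixed number reads at most two bits, so each constraint reads $O(1)$ bits.

The map $v^+$ increments $t$, and writes the next bit of $B$ if $t<J$ or erases the last present bit of $A$ if $J\le t<2J$. At $t=2J$ it sends $(2J,0,B)$ to $(0,B,0)$. The map $v^-$ undoes these steps. Each bit written is a function of at most two bits already present, so both maps are local. A step leaves $W$ only going forward at $t=2J$ when $y$ is a sink, or going backward at $t=0$ when $x$ is a source. Finally, XOR all strings with the first label of the edge leaving vertex $0$.
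\end{proof}

Pad the labels with zeros so that $m=h^2$. Let $\FF$ be a field of size $q=\Theta(h)$, where $q/h$ is at least a large constant, and fix $H\subset\FF$ of size $h$. Encode field elements by a greedily constructed binary code of length $\ell=O(\log q)$ and relative distance at least $1/4$, with $0$ encoded by zeros.

An \emph{array} has rows and columns indexed by $\FF$ and holds $\ell$ reals in each cell. It is thus a vector in $\R^D$ with $D=q^2\ell$. For $v\in\FF^m=\FF^{H\times H}$, let $E(v)\in\{0,1\}^D$ encode the table of the polynomial of degree less than $h$ in each variable that extends $v$. Then $E(0)=0$, and distinct arrays $E(v)$ are at distance at least $1/3$. The same distance bound holds for encoded tables of univariate polynomials of degree at most $q/2$.

\begin{definition}
A \emph{row gate} maps constantly many arrays to one array. Row $a$ of its output is a function $g_a$ of row $a$ of its inputs. The $g_a$ must be tame, uniformly in $a$, and computable to any constant precision in time $2^{O(q\ell)}$. \emph{Column gates} are defined likewise. A \emph{network} is an acyclic composition of constantly many gates.
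\end{definition}

Applying a fixed smooth function entrywise is a gate, and so is averaging each row or each column. We represent scalars by constant arrays. Networks can then compute means, inner products and fixed smooth functions of scalars.

We also use \emph{lookup gates}. Let $\mathcal C$ be a set of binary rows, or of tuples of rows, with pairwise distances at least $1/3$. Let $\phi$ assign a binary row to each element of $\mathcal C$. For a constant radius $r\le1/20$, set
\[
g_a(x)=\sum_{c\in\mathcal C}\psi(\|x-c\|^2)\,\phi(c),
\]
where $\psi:\R\to[0,1]$ is smooth, equals $1$ up to $r^2$, and vanishes from $4r^2$ on. The function $\phi$ may depend on $a$. The summands have disjoint supports. Each function $\psi(\|x-c\|^2)\ip p{\phi(c)}$ has bounded gradient entries and a bounded Hessian on boxes. So $g_a$ is tame, whatever $\phi$ is.

We need the bivariate testing theorem of Polishchuk and Spielman.

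\begin{theorem}[\cite{PS}]\label{thm:ps}
Let $T_1,T_2:\FF^2\to\FF$, where every row of $T_1$ and every column of $T_2$ is a polynomial of degree at most $d$. Suppose they differ on less than an $\eta^2$ fraction of the cells and $q>2\eta q+2d$. Then some polynomial of degree at most $d$ in each variable differs from $T_1$ on less than a $2\eta^2$ fraction of the cells.
\end{theorem}

\begin{lemma}\label{lem:access}
There are networks with the following behavior.
\begin{enumerate}
\item Two networks map $E(v)$ to $E(v^+)$ and to $E(v^-)$, for all $v\in W$.
\item $\dec(u)=E(v)$ whenever $v\in\FF^m$ and $\|u-E(v)\|\le1/400$.
\item For $u\in[0,1]^D$, the scalar $\ok(u)\in[0,1]$ equals $1$ if $u$ is within $10^{-8}$ of $E(W)$, and equals $0$ unless $u$ is within $1/400$ of $E(W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Part 1.} A \emph{row step} takes constantly many tables in $\FF^{H\times H}$ and computes row $a$ of a new table by applying a polynomial map $\phi_a$, of degree at most $e=O(1)$, to their rows $a$. Two lookup gates perform this step on encodings. Let $(L_{a'})_{a'\in H}$ be the Lagrange basis. On row $a\in\FF$, the first gate restricts its inputs to $H$, applies $\sum_{a'\in H}L_{a'}(a)\phi_{a'}$, and extends the result to a polynomial of degree less than $h$. The resulting table is correct on $H\times H$, and its columns have degree at most $(e+1)h\le q/2$. The second gate replaces each column by the polynomial of degree less than $h$ that agrees with it on $H$. This gives the required encoding. Column steps are symmetric.

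Every permutation of $H\times H$ is a row step, a column step and a row step. Indeed, properly color with $h$ colors the edges of the $h$-regular bipartite multigraph joining origin rows to destination rows, and route each entry through the column given by its color.

Next suppose each cell requests an arbitrary entry of $v$. Up to a final permutation, cells with the same request form a run in row-major order. A permutation brings each requested entry to the start of its run. In an auxiliary table, a row step fills each row with the value of the last run starting in it. A column step passes this value to the later rows that the run reaches. One more row step serves all requests.

Constantly many such rounds and a final row step compute any map $\FF^m\to\FF^m$ whose outputs are constant-degree polynomials in $O(1)$ inputs each. This includes $v\mapsto v^\pm$.

\emph{Part 2.} Use lookup gates of radius $1/20$, with $\mathcal C$ the encoded polynomials of degree less than $h$ and $\phi$ the identity, first on rows and then on columns. By Markov's inequality, the first gate restores all but a $1/400$ fraction of the rows exactly. Its outputs lie in $[0,1]$. So every column is then within $1/20$ of the correct one, and the second gate restores it.

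\emph{Part 3.} Let $r=10^{-4}$. Apply to $u$ a row and a column lookup gate of radius $r$, with the same $\mathcal C$ and with $\phi$ always the all-ones row. Let $t(u)$ be $2$ minus the sum of the means of the two outputs. If $u$ is within $r^2$ of some $E(v)$, then $t(u)\le2r^2$.

Conversely, suppose $t(u)\le3r^2$. Then all but a $3r^2$ fraction of the rows, and of the columns, are within $2r$ of $\mathcal C$. So there are tables $T_1,T_2$ as in Theorem~\ref{thm:ps}, with $d=h-1$, whose encodings are at distance less than $3r$ from $u$. They differ on less than a $144r^2$ fraction of the cells. Hence $u$ is within $3r+17r\le1/400$ of some $E(v)$ with $v\in\FF^m$.

By the proof of Part 1, from $\dec(u)=E(v)$ we can compute encodings of $O(1)$ tables that list all $v_i^2-v_i$ and the arithmetized constraints of $W$. The sum $t'(u)$ of their squared norms is $0$ if $v\in W$, and at least $1/9$ otherwise. Let $\ok$ be a smooth function of $(t,t')$ into $[0,1]$ that is $1$ when $t\le2r^2$ and $t'=0$, and is $0$ when $t\ge3r^2$ or $t'\ge1/9$.
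\end{proof}

\subsection{Stage II: a Brouwer function with six controls}

Let $\mathcal Z=[-3,3]^2\times[0,1]^D\times[0,1]^D$. Write its points as $z=(c,u)$ with $u=(u_1,u_2)$. The two coordinates of $c$ count as separate scalars, so $c$ has the usual Euclidean norm.

\begin{lemma}\label{lem:brouwer}
There are a constant $\rho>0$ and a map $G:\mathcal Z\to\mathcal Z$ such that:
\begin{enumerate}
\item Any $z\in\mathcal Z$ with $\|G(z)-z\|^2\le\rho$ yields a terminal label.
\item For some $\lambda_1,\dots,\lambda_6:\mathcal Z\to[0,1]$ and $g_1,\dots,g_4$ computed by networks,
\[
G(z)=\Big(6\lambda_5(z)-3,\ 6\lambda_6(z)-3,\ \sum_{k=1}^4\lambda_k(z)g_k(u)\Big).
\]
Moreover, $\lambda_k(z)\,Dg_k(u)=0$ for all $z\in\mathcal Z$ and $k\le4$.
\end{enumerate}
\end{lemma}

The point $c$ acts as a clock. Each turn of the clock advances the embedded path by one label.

\begin{proof}
Let $\delta=10^{-8}/5$, $\kappa=\delta/4$ and $\rho=\kappa^2/8$. Fix a smooth $\sigma:\R\to[0,1]$ with $\sigma(\theta)=0$ for $|\theta|\le1$ and $\sigma(\theta)=1$ for $|\theta|\ge2$. Identify $\R^2$ with $\mathbb C$. For $v\in W$ and $|\theta|<\pi+1$, writing $\sigma=\sigma(\theta)$, define
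\[
\Gamma_v(\theta)=
\begin{cases}
\big(e^{i\theta},\ E(v),\ (1-\sigma)E(v)+\sigma E(v^+)\big)&\theta\ge0,\\
\big(e^{i\theta},\ (1-\sigma)E(v)+\sigma E(v^-),\ E(v)\big)&\theta\le0.
\end{cases}
\]
Fix a smooth $\xi:\R\to[0,1]$ that is $0$ up to $\kappa$ and $1$ from $2\kappa$ on. The weight
\[
\chi_v(\theta)=1-\mathbf 1[v^+\notin W]\,\xi(\theta)-\mathbf 1[v^-\notin W]\,\xi(-\theta)
\]
fades the path out at its ends. Fix smooth functions $a:\R\to[-2,2]$ and $b:\R\to[0,1]$ such that:
\begin{itemize}
\item $a=2$ on $[0,\delta]$, $a=-2$ on $[2\delta,3\delta]$, $a\le0$ on $[3\delta,4\delta]$, and $a=0$ from $4\delta$ on;
\item $b=1$ on $[0,2\delta]$, and $b=0$ from $3\delta$ on.
\end{itemize}

For $c\neq0$ let $\theta\in(-\pi,\pi]$ be its angle. Say that $z$ is \emph{near} $v\in W$ if $r=\|z-\Gamma_v(\theta)\|<5\delta$. In that case $u_1$ (if $\theta\ge0$) or $u_2$ (if $\theta\le0$) is within $5\delta$ of $E(v)$, so $v$ is unique and can be decoded. Let $z_0=\Gamma_0(0)=(1,0,0)$ and $T=(ie^{i\theta},0,0)$. If $z$ is near no label, set $G(z)=z_0$. If $z$ is near $v$, write $\Gamma=\Gamma_v(\theta)$ and $\chi=\chi_v(\theta)$, and set
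\begin{equation}\label{eq:G}
G(z)=z_0+\chi\cdot\big(a(r)T+b(r)(\Gamma-z_0)\big).
\end{equation}
This is a convex combination of $z_0$ and $\Gamma$ plus a clock vector of length at most $2$, so it lies in $\mathcal Z$.

\emph{Part 1.} Suppose $z$ is near no terminal label. We show that $V=G(z)-z$ has norm at least $\kappa/2$. We use the following observation:
\begin{equation}\label{eq:start}
\|z-z_0\|<\kappa/2\quad\Longrightarrow\quad |\theta|\le\kappa,\text{ and $z$ is near $0$ with $r<\delta$ and $\chi=1$.}
\end{equation}
If $z$ is near no label, or if $\chi=0$, then $V=z_0-z$ and \eqref{eq:start} gives the bound. Otherwise
\[
V=(\Gamma-z)+(1-\chi b)(z_0-\Gamma)+\chi aT,\qquad \ip{\Gamma-z}T=0,\qquad\ip{z_0-\Gamma}T=-\sin\theta .
\]

First suppose $v=0$ and $-2\kappa\le\theta<0$, so that $\|z_0-\Gamma\|\le2\kappa$. If $r\ge\delta$, the component of $V$ orthogonal to $T$ has norm at least $\delta-2\kappa=2\kappa$. If $r<\delta$, then $\ip VT=2\chi+(1-\chi)\sin|\theta|\ge\kappa/2$, because $\chi<1$ forces $|\theta|>\kappa$.

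In all remaining cases $\chi=1$, and either $v\ne0$ or $\theta\in[0,\pi]$.
\begin{itemize}
\item If $r\le2\delta$, then $\|V\|^2=r^2+a(r)^2\ge\delta^2$.
\item If $2\delta\le r\le3\delta$, then $\ip VT=-2-(1-b)\sin\theta\le-1$.
\item If $r\ge3\delta$, then $V=z_0-z+aT$ with $a\le0$. For $v\ne0$ we get $\|V\|\ge\|u\|\ge1/3-5\delta$. For $v=0$ we have $\ip{z_0-z}{aT}=-a\sin\theta\ge0$, so $\|V\|\ge\|z_0-z\|\ge\kappa/2$ by \eqref{eq:start}.
\end{itemize}

\emph{Part 2.} Cover the punctured plane by sector $1$, with angles in $(-1,\pi+1)$, and sector $2$, with angles in $(-\pi-1,1)$. Measuring $\theta$ in either range leaves \eqref{eq:G} unchanged. Indeed, for $|\theta-\pi|<1$ and $v,v^+\in W$ we have $\Gamma_v(\theta)=\Gamma_{v^+}(\theta-2\pi)$, both with weight $1$, while pieces without such a partner have weight $0$.

In sector $j$, the $j$th array of $\Gamma_v(\theta)$ is $E(v)$. So a network can evaluate the correction term $\Delta_j=\chi\cdot(aT+b(\Gamma-z_0))$ as follows. It takes $\dec(u_j)$ for $E(v)$, computes $E(v^\pm)$, obtains $\mathbf 1[v^\pm\in W]$ as $\ok(E(v^\pm))$, and applies smooth functions of $c$ and $r^2$.

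Choose smooth $\omega_1,\omega_2:\R^2\to[0,1]$, compactly supported in the respective sectors, that sum to $1$ for $1/2\le|c|\le3/2$. Extend the functions of $\theta$ smoothly from these supports to $\R^2$. Then on $\mathcal Z$,
\[
G(z)=z_0+\sum_{j=1,2}\omega_j(c)\ok(u_j)\,\Delta_j .
\]
To check this in sector $j$, note that if $z$ is near a label, then $\ok(u_j)=1$ and that label is decoded. If $z$ is near no label, then either $\ok(u_j)=0$, or a label in $W$ is decoded and $a(r)=b(r)=0$.

The clock part of this formula defines $\lambda_5$ and $\lambda_6$. The array part of term $j$ is a combination of two pairs. One is $(E(v),E(v))$, with coefficient $\omega_j\ok(u_j)\chi b\,(1-\sigma)$. The other is $(E(v),E(v^+))$ for $j=1$ and $(E(v^-),E(v))$ for $j=2$, with coefficient $\omega_j\ok(u_j)\chi b\,\sigma$. These four pairs, as computed from $u$, are the $g_k$, and their coefficients are the $\lambda_k$. If such a coefficient is nonzero, then $u_j$ is within $3\delta$ of $E(v)$. The decoder is constant around such a point, so $Dg_k(u)=0$.
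\end{proof}

\subsection{Stage III: from fixed points to minmax}

\begin{lemma}\label{lem:minmax}
There are a constant $\eps>0$ and an objective $f$, computed by a network, such that any point with $\gap_f\le\eps$ yields a terminal label.
\end{lemma}

\begin{proof}
Let $F(z)=z-G(z)$. Taking $z'=G(z)$ shows that $\res_F(z)\ge\|z-G(z)\|^2$. Networks are tame, so $F$ meets the assumptions of the steering gadget for some constant $L$. We use $\rho$ from Lemma~\ref{lem:brouwer}.

Take min-variables $w\in[0,1]^6$ and $u\in[0,1]^D\times[0,1]^D$, and write $z=(6w_5-3,6w_6-3,u)$. Using six gadgets with separate private variables, define
\[
f=\frac\nu2\Big\|u-\sum_{k=1}^4w_kg_k(u)\Big\|^2+\sum_{k=1}^6\Big(\steer(w_k)+\mu s_k\big(w_k-\lambda_k(z)\big)\Big).
\]
Let $\tau\le1$ be a small constant and let $\mu=\nu\tau$. The terms other than $\steer(w_k)$ contribute $O(\nu)$ to $\partial_{w_k}f$. Fix $\nu$ so that this is at most $\beta/2$, and take $M$ and $\eps\le\nu\tau$ from Lemma~\ref{lem:steer}. Since $M$ is constant, a network computes $f$.

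Suppose $\gap_f\le\eps$. If some private $x_i$ has $\res_F(x_i)\le\rho$, we are done. Otherwise, Lemma~\ref{lem:steer} with $w'=\lambda_k(z)$ gives $|w_k-\lambda_k(z)|\le\sqrt\tau$ for all $k$. Consequently
\[
\sum_{k\le4}w_kDg_k(u)=\sum_{k\le4}\big(w_k-\lambda_k(z)\big)Dg_k(u)
\]
has norm $O(\sqrt\tau)$. Write $G_u$ for the array part of $G$. Then
\[
\frac1\nu\nabla_uf=\Big(I-\sum_{k\le4}w_kDg_k\Big)^{\!\top}\Big(u-\sum_{k\le4}w_kg_k\Big)-\tau\sum_{k\le6}s_k\nabla_u\lambda_k
\]
is within $O(\sqrt\tau)$ of $u-G_u(z)$. The deviation $u'=G_u(z)$ gives $\|u-G_u(z)\|^2\le\eps/\nu+O(\sqrt\tau)$. So $\|z-G(z)\|^2=O(\sqrt\tau)$, with a hidden constant independent of $\tau$, $\nu$ and $M$. For small $\tau$ this is at most $\rho$.
\end{proof}

\subsection{Stage IV: from minmax to four players}

\begin{lemma}\label{lem:game}
Let $f$ be an objective computed by a network, and let $\eps>0$ be a constant. In time $2^{O(q\ell)}$ we can build a two-team zero-sum polymatrix game with two players per team whose $\eps'$-Nash equilibria yield points with $\gap_f\le\eps$, for some constant $\eps'>0$.
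\end{lemma}

Since $q\ell=O(\sqrt n\log n)$, Lemmas~\ref{lem:labels}, \ref{lem:minmax} and~\ref{lem:game} prove Theorem~\ref{thm:four}. We first show how to hand a nonlinear term to a single minimizer.

\begin{claim}\label{clm:spring}
Let $f_1(Z)$ be a tame summand of an objective, where $Z$ is a tuple of its array variables. Replace it by
\[
f_1(Z')+\tfrac\Lambda2\|Z'-Z\|^2-\tfrac\Lambda2\|Z''-Z\|^2,
\]
with a min-variable $Z'$ and a max-variable $Z''$ ranging over the box of $Z$ widened by $1$ on each side. For sufficiently large constant $\Lambda$, the new objective simulates the old one.
\end{claim}

\begin{proof}
Suppose the new gap is at most $\eps'$. Let $e=\nabla f_1(Z')+\Lambda(Z'-Z)$ be the gradient in $Z'$. For large $\Lambda$ the point $Z'-e/\Lambda=Z-\nabla f_1(Z')/\Lambda$ is feasible, so $\|e\|^2\le\Lambda\eps'$. Moving $Z''$ to $Z$ gives $\Lambda\|Z''-Z\|^2\le\eps'$. The gradient of the replacement in $Z$ is
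\[
\Lambda(Z''-Z')=\nabla f_1(Z')-e+\Lambda(Z''-Z).
\]
Also $\|Z'-Z\|\le(O(1)+\|e\|)/\Lambda$. So this gradient is within $O(1/\Lambda+\sqrt{\Lambda\eps'})$ of $\nabla f_1(Z)$. Take $\Lambda$ large and then $\eps'$ small.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:game}]
Replace each scalar variable by the mean of a new array with entries in the same interval. This preserves the gap. Apply Lemma~\ref{lem:copy} to the gates of the network, with $\Phi$ the mean of the output. The result has the form $f_{\rm row}(Z)+f_{\rm col}(Z)$. Here $Z$ collects all variables, $f_{\rm row}$ is an average of uniformly tame functions of single rows of $Z$, and $f_{\rm col}$ is such an average over columns.

Apply Claim~\ref{clm:spring} to the whole objective, and then to the summand $f_{\rm col}$. After expanding the squares, we see that $f$ is simulated by
\begin{align*}
f^*={}&\Big(f_{\rm row}(Z^1)+\tfrac\Lambda2\|Z^1\|^2\Big)-\tfrac\Lambda2\|Z^2\|^2
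+\Big(f_{\rm col}(Z^3)+\tfrac{\Lambda'}2\|Z^3\|^2\Big)-\tfrac{\Lambda'}2\|Z^4\|^2\\
&+\Lambda\ip{Z^2-Z^1}{Z}+\Lambda'\ip{Z^4-Z^3}{Z^1}.
\end{align*}

\emph{The players.} The row minimizer owns $Z^1$ and the row maximizer owns $Z^2$. The column minimizer owns $Z^3$ and the min-variables of $Z$. The column maximizer owns $Z^4$ and the max-variables of $Z$. A \emph{line} of a player is a row or a column of her arrays, according to her type.

The terms involving only player $k$ are an average over $a\in\FF$ of functions $\psi_{k,a}$ of her line $a$. For large $\Lambda$ and $\Lambda'$, these are convex for minimizers and concave for maximizers. The terms involving a row player $k$ and a column player $l$ are an average over cells of a bounded bilinear function $\psi_{kl}$ of their entries in that cell. There are no other terms.

\emph{The game.} An action of player $k$ is a triple $(a_k,\zeta_k,I_k)$. It consists of an index $a_k\in\FF$, values $\zeta_k$ for one line from a grid of constant mesh $\eta$, and a set $I_k\subseteq\FF$. There are $2^{O(q\ell)}$ actions. Let
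\[
U_0=\sum_k\psi_{k,a_k}(\zeta_k)+\sum_{k\text{ row},\ l\text{ column}}\psi_{kl}\big(\zeta_k[a_l],\zeta_l[a_k]\big),
\]
and let $B$ be a constant bound on $|U_0|$. Pair each player $k$ with the opponent $k'$ of the other type. In addition to $U_0$, player $k$ pays $k'$ the amount
\[
\Pi_k=C\big(\mathbf 1[a_k\in I_{k'}]-|I_{k'}|/q\big),
\]
where $C$ is a large constant. This is a two-team zero-sum polymatrix game on a four-cycle with bounded payoffs. We can compute the payoffs to any constant precision in time $2^{O(q\ell)}$. Rounding and scaling affect only the constant $\eps'$, so we analyze the exact payoffs.

\emph{Correctness.} Consider an $\eps'$-Nash equilibrium. Let $\tau_k$ be the total variation distance of $a_k$ from uniform. Player $k'$ can change $I_{k'}$ alone, which affects only $\Pi_k$. Hence $\mathbb E\,\Pi_k\ge C\tau_k-\eps'$.

Now let $k$ keep the distribution of $I_k$ and switch to any distribution of $(a_k,\zeta_k)$ with $a_k$ uniform. This makes $\mathbb E\,\Pi_k$ zero and leaves the other payments unchanged. So her gain in $U_0$ is at most $2\eps'-C\tau_k$. That gain is at least $-2B$, and therefore $\tau_k\le(2B+2\eps')/C$.

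Define $\bar Z_k$ by letting its line $a$ be $\mathbb E[\zeta_k\mid a_k=a]$, with an arbitrary grid point for indices of probability zero. Make all indices uniform while keeping these conditional distributions. This changes $\mathbb E\,U_0$ by $O(1/C)$, both before and after a deviation of the above kind. With uniform indices, independence of the players gives
\[
\mathbb E\,U_0=f^*(\bar Z)+\sum_lJ_l,
\]
where $J_l$ is the Jensen gap of the terms $\psi_{l,a}$. The number $J_l$ depends only on the strategy of $l$. It is nonnegative for minimizers, nonpositive for maximizers, and zero if $\zeta_l$ is determined by $a_l$.

Let $k$ deviate to a uniformly random line of any fixed grid point of her box. The bound on her gain shows that she cannot improve $f^*$ at $\bar Z$, by any change of her own variables, by more than $\gamma=2\eps'+O(1/C+\eta)$. Apply this to a move of a fraction $\sqrt\gamma$ of the way toward any point. Since $\nabla f^*$ is Lipschitz, we get $\gap_{f^*}(\bar Z)=O(\sqrt\gamma)$. The hidden constants do not depend on $C$, $\eta$ or $\eps'$, so this gap can be made as small as the simulation requires.
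\end{proof}

\section{\texorpdfstring{$\PPAD$}{PPAD}-hardness with Two Actions and Degree Three}

\begin{theorem}[Precise formulation of Theorem~\ref{thm:two}]\label{thm:sparse}
For every constant $\rho\in(0,1]$ there is a constant $\eps>0$ with the following property. Finding a profile of average regret at most $\rho$ in a two-action polymatrix game of degree at most three reduces in polynomial time to finding a profile of average regret at most $\eps$ in a two-team zero-sum polymatrix game. In the latter game, every player has two actions and at most three neighbors, at most one of them a teammate.
\end{theorem}

By Theorem~\ref{thm:pcp} and Markov's inequality, the first problem is $\PPAD$-hard for $\rho=\eps_0\delta_0$. Membership in $\PPAD$ is standard~\cite{DGP}, so Theorem~\ref{thm:two} follows.

Call a polynomial \emph{sparse} if its degree and coefficients are $O(1)$ and each variable occurs in $O(1)$ monomials. A sparse polynomial divided by its number of variables is tame. Stage I below builds a minmax objective, Stage II makes it sparse, and Stage III turns it into a game.

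\subsection{Stage I: from polymatrix games to minmax}

Let the given game have $n$ players, and let $w_j$ be the probability that player $j$ uses her second action. Let $F_j(w)$ be the payoff of her first action minus that of her second. Each $F_j$ is affine in at most three variables, and $\res_F(w)$ is exactly the average regret. The assumptions of the steering gadget hold on $\mathcal Z=[0,1]^n$ with $L=12$. Moreover $|F_j|\le L$ and $\sum_k|\partial_jF_k|\le L$.

Set $\mu=\beta/(2L)$ and $\tau=\rho/2$, and let $M$ and $\eps_1$ be the constants from Lemma~\ref{lem:steer}. Define
\[
f=\frac1n\sum_{j=1}^n\big(\steer(w_j)+\mu s_jF_j(w)\big),
\]
where gadget $j$ has private variables $s_j,x_{ji},y_{ji}$.

\begin{claim}
If $\gap_f\le\eps_1\rho/(2L)$, then $w$ or one of the $x_{ji}$ has average regret at most $\rho$.
\end{claim}

\begin{proof}
Suppose no $x_{ji}$ does. For all but a $\rho/(2L)$ fraction of the indices $j$, the gaps of $w_j$ and its private variables in the objective $nf$ sum to at most $\eps_1$. By Lemma~\ref{lem:steer}, these players have regret at most $\rho/2$ under $w$. The others have regret at most $L$.
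\end{proof}

\subsection{Stage II: from minmax to sparse cubic polynomials}

Only the variables $w_j$ and $s_j$ occur in many monomials. Replace them by min-variables $w_{jp},s_{jp}\in[0,1]$ for $p\in[n]$, and put
\begin{align*}
P_0=\sum_{j,p}\Big[&\beta w_{jp}+\mu s_{jp}F_j(w_{1p},\dots,w_{np})\\
&+\frac1K\sum_i\Big(s_{jp}F_p(x_{ji})(x_{jip}-y_{jip})+\big(\tfrac iM-Mw_{jp}\big)(x_{jip}-y_{jip})^2\Big)\Big].
\end{align*}
Call a point \emph{consistent} if $w_{jp}$ and $s_{jp}$ do not depend on $p$. On consistent points, $P_0=n^2f$. Take an explicit graph $\mathcal H$ on $[n]$ with constant degree and constant spectral gap (see~\cite{Alo}), and let
\[
Q=\sum_j\sum_{\{p,p'\}\in\mathcal H}\big((w_{jp}-w_{jp'})^2+(s_{jp}-s_{jp'})^2\big),\qquad P=P_0+\Lambda Q .
\]
For constant $\Lambda$, this is a sparse cubic polynomial in $\Theta(n^2)$ variables.

\begin{claim}
$P/n^2$ simulates $f$.
\end{claim}

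\begin{proof}
Let $\zeta$ have gap at most $\eps'\le1$, and let $\bar\zeta$ be the consistent point obtained by averaging copies. Let $V$ be the gradient of $P_0/n^2$ with its max-coordinates negated. For every consistent $\zeta'$, the derivative of $Q$ at $\zeta$ in the direction $\zeta-\zeta'$ is $2Q(\zeta)$. Therefore
\[
\ip{V(\zeta)}{\zeta-\zeta'}+2\Lambda Q(\zeta)/n^2\le\eps' .
\]
The first term is bounded independently of $\Lambda$, so $Q(\zeta)/n^2=O(1/\Lambda)$. The spectral gap gives $\|\zeta-\bar\zeta\|=O(\Lambda^{-1/2})$. Since $Q\ge0$ and $V$ is bounded and Lipschitz,
\[
\ip{V(\bar\zeta)}{\bar\zeta-\zeta'}\le\eps'+O(\Lambda^{-1/2}).
\]
The maximum of the left side over consistent $\zeta'$ is $\gap_f(\bar\zeta)$.
\end{proof}

\subsection{Stage III: from cubic polynomials to two-team games}

This stage follows the plan of~\cite{BCCH,APSY}. We check that it loses only constants in the average gap.

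\begin{claim}
$P/n^2$ is simulated by $P'/n^2$, for a sparse quadratic polynomial $P'$ in $\Theta(n^2)$ variables.
\end{claim}

\begin{proof}
The identity
\[
6abc=(a+b+c)^3-(a+b)^3-(a+c)^3-(b+c)^3+a^3+b^3+c^3
\]
writes the cubic part of $P$ as a sum of $O(n^2)$ terms $\gamma t^3$. Here $|\gamma|=O(1)$, and $t\in[0,1]$ is one third of a sum of at most three variables. For a large constant $k$, replace each such term by
\[
\frac{3\gamma}k\sum_{r=1}^k\big(2\omega_r(t-r/k)-\omega_r^2\big).
\]
The new variables $\omega_r\in[0,1]$ are max-variables if $\gamma>0$ and min-variables otherwise.

Let $\omega_r^*=\max(t-r/k,0)$. The gap of $\omega_r$ in $P'$ is at least $\frac{6|\gamma|}k(\omega_r-\omega_r^*)^2$. Also $|\frac6k\sum_r\omega_r^*-3t^2|\le6/k$. If $g$ is the sum of these $k$ gaps, Cauchy--Schwarz shows that the derivative $\frac{6\gamma}k\sum_r\omega_r$ of the replacement in $t$ is within $O(1/k+\sqrt g)$ of $3\gamma t^2$. Now sum over all terms and use Cauchy--Schwarz again. If $\gap_{P'}\le\eps'n^2$, then $\gap_P\le O(1/k+\sqrt{\eps'})\,n^2$.
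\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Let $z_0$ be the vector of variables of $P'$. Each variable occurs at most $d=O(1)$ times in quadratic monomials, where a square counts twice. Introduce copies $z_t=z_{t-1}$ for $t=1,\dots,d$, and replace the $t$th occurrence of $z_{0,i}$ by $z_{t,i}$. By Lemma~\ref{lem:copy}, we obtain an objective $\mathcal L$ that simulates $P'/n^2$. The polynomial $n^2\mathcal L$ is sparse, multilinear and of degree two.

Create one player for each of its $\Theta(n^2)$ variables. Her two actions are the endpoints of the variable's interval. Let $U=n^2\mathcal L$. By multilinearity, her regret equals the gap of her variable in $U$ at the mean point. So a small enough constant average regret makes $\gap_{\mathcal L}$ as small as we wish. The three claims of this section then yield a profile of the original game with average regret at most $\rho$.

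It remains to inspect the graph. For $t\ge1$, the minimizer $z_{t,i}$ is adjacent to at most two maximizers, $p_{t,i}$ and $p_{t+1,i}$, and to at most one other copy. The maximizer $p_{t,i}$ is adjacent only to $z_{t-1,i}$ and the minimizer $z_{t,i}$. The player $z_{0,i}$ is adjacent only to $p_{1,i}$. So everyone has at most three neighbors, at most one of them a teammate.
\end{proof}

\section{Open Problems}

\begin{itemize}
\item Our constants are tiny. For which explicit $\eps$ do two-team games become tractable, and is this threshold lower than for general polymatrix games?
\item Can Theorem~\ref{thm:two} for ordinary $\eps$-Nash equilibria be proved without the PCP theorem for $\PPAD$, or does it imply that theorem?
\item The reduction of Theorem~\ref{thm:sparse} has quadratic size. Is there one of near-linear size?
\end{itemize}

\small
\begin{thebibliography}{99}
\bibitem{Alo} N.~Alon. Explicit expanders of every degree and size. \emph{Combinatorica}, 2021.
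\bibitem{Alt} I.~Alth\"ofer. On sparse approximations to randomized strategies and convex combinations. \emph{Linear Algebra Appl.}, 1994.
\bibitem{AKP} I.~Anagnostides, F.~Kalogiannis, I.~Panageas, E.-V.~Vlatakis-Gkaragkounis, S.~McAleer. Algorithms and complexity for computing Nash equilibria in adversarial team games. arXiv:2301.02129, 2023.
\bibitem{APSY} I.~Anagnostides, I.~Panageas, T.~Sandholm, J.~Yan. The computational complexity of team zero-sum games. arXiv:2606.16139, 2026.
\bibitem{APY} I.~Anagnostides, I.~Panageas, J.~Yan. The complexity of Nash equilibrium in network congestion and coordination games. arXiv:2609.33225, 2026.
\bibitem{BPR} Y.~Babichenko, C.~Papadimitriou, A.~Rubinstein. Can almost everybody be almost happy? \emph{ITCS}, 2016. arXiv:1504.02411.
\bibitem{BGW} M.~Ben-Or, S.~Goldwasser, A.~Wigderson. Completeness theorems for non-cryptographic fault-tolerant distributed computation. \emph{STOC}, 1988.
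\bibitem{BC26} M.~Bernasconi, M.~Castiglioni. The complexity of min-max optimization with product constraints. arXiv:2602.04665, 2026.
\bibitem{BCCH} M.~Bernasconi, M.~Castiglioni, A.~Celli, A.~Hollender. The complexity of min-max optimization for quadratic polynomials. arXiv:2606.17000, 2026.
\bibitem{CD11} Y.~Cai, C.~Daskalakis. On minmax theorems for multiplayer games. \emph{SODA}, 2011.
\bibitem{DGP} C.~Daskalakis, P.~Goldberg, C.~Papadimitriou. The complexity of computing a Nash equilibrium. \emph{SIAM J. Comput.}, 2009.
\bibitem{DFHM} A.~Deligkas, J.~Fearnley, A.~Hollender, T.~Melissourgos. Pure-Circuit: Tight inapproximability for PPAD. \emph{J. ACM}, 2024.
\bibitem{FGHS} J.~Fearnley, P.~Goldberg, A.~Hollender, R.~Savani. The complexity of computing KKT solutions of quadratic programs. \emph{STOC}, 2024.
\bibitem{HPV} M.~Hirsch, C.~Papadimitriou, S.~Vavasis. Exponential lower bounds for finding Brouwer fixed points. \emph{J. Complexity}, 1989.
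\bibitem{HMN} A.~Hollender, G.~Maystre, S.~G.~Nagarajan. The complexity of two-team polymatrix games with independent adversaries. arXiv:2409.07398, 2024.
\bibitem{LMM} R.~Lipton, E.~Markakis, A.~Mehta. Playing large games using simple strategies. \emph{EC}, 2003.
\bibitem{OAI} OpenAI. The PCP-for-PPAD conjecture: a quasilinear reduction. Preprint, \texttt{github.com/openai/math}, September 2026.
\bibitem{PS} A.~Polishchuk, D.~Spielman. Nearly-linear size holographic proofs. \emph{STOC}, 1994.
\bibitem{Rub16} A.~Rubinstein. Settling the complexity of computing approximate two-player Nash equilibria. \emph{FOCS}, 2016.
\bibitem{Rub18} A.~Rubinstein. Inapproximability of Nash equilibrium. \emph{SIAM J. Comput.}, 2018.
\bibitem{Spi} D.~Spielman. Highly fault-tolerant parallel computation. \emph{FOCS}, 1996.
\end{thebibliography}

\end{document}
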